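# Exact hybridized Kibble-Zurek scaling at the Yang-Lee edge and its range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybridized Kibble-Zurek scaling (HKZS) was proposed, on the basis of scaling arguments and simulations, for ramps through two overlapping critical regions. We derive it for the Yang-Lee edge of quantum Ising ferromagnets. We first prove that the edge of every finite connected ferromagnet is a second-order exceptional point, isolated from all other levels. The dynamic scaling function is then a ratio of Airy functions whose only parameter is an equilibrium amplitude. This holds without further assumptions in imaginary time, and under an explicit spectral condition in real time. Near the critical point of the Ising chain, we prove the hybridized law for imaginary-time and damped evolution with an error $O[(RL^{23/8})^{1/3}]$, uniformly in the size $L$, where $R$ is the driving rate. We also show that real-time scaling needs a spectral condition: for every $L\ge4$, slow ramps can destroy it for an open set of transverse fields near the critical point.

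## I. Introduction

A system driven through a critical point leaves equilibrium on scales that are powers of the driving rate [1]. Yin *et al.* found this Kibble-Zurek scaling (KZS) at the Yang-Lee edge singularity (YLES) [2] of the quantum Ising chain in an imaginary field [3].

Near the ferromagnetic-paramagnetic phase transition (FPPT) of that chain, the $(0+1)$D YLES lies inside the $(1+1)$D Ising critical region. Zhai, Wang, and Yin proposed that both critical theories then apply at once [4]. With the exponents inserted, their central relation, Eq. (10) of Ref. [4], says that the order parameter obeys

$$
M=L^{-13/12}R^{-1/3}\,f\!\left[(h-h_{\rm YL})L^{-1/24}R^{-2/3}\right] \tag{1}
$$

at fixed $gL$. Here $h_{\rm YL}$ is the edge and $g$ is the distance to the FPPT. Similar hybrid forms have since been used for localization transitions and for overlapping classical and quantum edges [5]. These works rest on scaling hypotheses and data collapse. To our knowledge, neither $f$ nor the range of validity of Eq. (1) has been derived.

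Ramps through exceptional points are well understood for two-level systems and free fermions [6]. Reducing an interacting system to two levels raises two difficulties. First, exactly two levels must meet at the edge. Fisher argued that they do [7], but triple degeneracies occur in other one-dimensional spin models [8]. Recent Lee-Yang gap and Perron-Frobenius theorems [9] isolate a single ground state, which is impossible at the edge. Second, the remaining levels must stay unpopulated, although slow non-Hermitian evolution can amplify small admixtures [10].

In this paper we address both difficulties and obtain four results.

1. In any imaginary field, the two lowest levels of a connected ferromagnet are separated from the rest, and they meet in a square root.
2. The scaling function is $\mathrm{Ai}/\mathrm{Ai}'$, with explicit amplitude and phase.
3. For imaginary-time and damped evolution, Eq. (1) holds with a size-independent error bound for $|gL|\le1/4$.
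4. In real time, the scaling holds for some transverse fields and fails for others.

Section II treats the static problem and Sec. III the driven one. Section IV applies the results to the chain. A discussion and a summary follow in Secs. V and VI.

## II. Model and its static behavior

### A. Ising ferromagnets in an imaginary longitudinal field

We consider $L\ge2$ spins with

$$
H(h)=-\sum_{m<n}J_{mn}\sigma^z_m\sigma^z_n-\lambda\sum_n\sigma^x_n-ihZ,\qquad Z=\sum_n\sigma^z_n. \tag{2}
$$

By a *ferromagnet* we mean that $\lambda>0$, $J_{mn}\ge0$, and the nonzero couplings form a connected graph. The *chain* is the ring with unit nearest-neighbor couplings, for which $g=\lambda-1$. The order parameter of Refs. [3,4] is

$$
M=M_R+iM_I=\frac{\Psi^TZ\Psi}{L\,\Psi^T\Psi}, \tag{3}
$$

with the transpose taken in the $\sigma^z$ basis.

Let $P=\prod_n\sigma_n^x$. We have $H^T=H$ and, for real $h$, $PH=H^\dagger P$. We call a vector *PT-real* if $P\bar\psi=\psi$. The PT-real vectors form a real space $\mathcal R$, which $H$ preserves and whose complexification is the Hilbert space.

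The eigenvalues $E_0,E_1,\dots$ are counted with multiplicity and ordered by real part. We set

$$
\bar E=\tfrac12(E_0+E_1),\qquad D=\tfrac14(E_1-E_0)^2 .
$$

Below, $c$ and $C$ are positive constants, and $\asymp$ means that a ratio is bounded above and below by such constants.

### B. The static behavior at the edge

**Theorem 1.** *For every ferromagnet and every real $h$, $\mathrm{Re}\,E_1<\mathrm{Re}\,E_2$. The functions $\bar E$ and $D$ are real analytic. The function $D$ has a first positive zero $h_{\rm YL}$, and*

$$
a\equiv-D'(h_{\rm YL})>0. \tag{4}
$$

*At $h_{\rm YL}$ the two lowest levels form one Jordan block.*

The proof combines Ruelle's description of Lee-Yang polynomials [11] with a Perron theorem for nonconvex cones [12].

*Step 1: Lee-Yang vectors.* Let $\langle w|=\bigotimes_n(\langle+|+w_n\langle-|)$. Call $\psi$ an *LY vector* if $\langle w|\psi\rangle\ne0$ whenever all $|w_n|<1$. Its all-up component $\psi_+$ is then nonzero. By Hurwitz's theorem, a nonzero limit of LY vectors is LY.

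The following operators preserve LY vectors:

- $e^{b\sigma^z_n}$ with $\mathrm{Re}\,b\ge0$, which rescales $w_n$;
- $e^{s\sigma^x_n}$ with real $s$, which acts on $w_n$ by an automorphism of the disk;
- $e^{s\sigma^z_m\sigma^z_n}$ with $s\ge0$, by Asano contraction [11,13];
- $|+\rangle(\langle+|+u\langle-|)$ on site $n$ with $|u|<1$, which sets $w_n=u$.

Let $\Pi_A$ project onto states with all spins in the set $A$ up, and let $H_A=\Pi_AH\Pi_A$. By the Trotter formula, $e^{-tH}$ and $e^{-tH_A}\Pi_A$ preserve LY vectors for real $h$ and $t\ge0$.

*Step 2: a strict version.* We claim that for every LY vector $\psi$,

$$
\langle w|e^{-H}\psi\rangle\ne0\quad\text{if } w_1=0 \text{ and } |w_2|,\dots,|w_L|\le1. \tag{5}
$$

Suppose that this amplitude vanishes at such a point $w$. With $A=\{1\}$, define

$$
\varphi(t)=\langle w|e^{-tH_A}\Pi_Ae^{-(1-t)H}\psi\rangle,\qquad\varphi(0)=0 .
$$

Since $\Pi_AH-H_A\Pi_A=-\lambda|+\rangle\langle-|_1$, we have $\varphi'=-\lambda\tilde\varphi$, where $\tilde\varphi$ contains $|+\rangle\langle-|_1$ in place of $\Pi_A$. For $w$ in the open polydisk, Step 1 gives $\varphi+u\tilde\varphi\ne0$ for all $|u|<1$. Hence $|\tilde\varphi|\le|\varphi|$, and this extends to the closed polydisk by continuity. Gronwall's inequality now gives

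$$
\langle w|e^{-H_A}\Pi_A\psi\rangle=0. \tag{6}
$$

Assume Eq. (6) for some set $A$, and take $n\notin A$ with $J=\sum_{m\in A}J_{mn}>0$. In $H_A$, spin $n$ feels a field with real part $J$. For $0<r<1$, the function

$$
u\mapsto\langle rw|e^{-H_A-u(1-\sigma^z_n)}\Pi_A\psi\rangle
$$

therefore has no zero in $\mathrm{Re}\,u>-J$. Its limit as $r\to1$ vanishes at the interior point $u=0$, so it vanishes identically. Letting $u\to+\infty$ gives Eq. (6) for $A\cup\{n\}$. By connectivity we reach the set of all sites, where Eq. (6) reads $\psi_+=0$. This contradiction proves Eq. (5).

*Step 3: the cone.* Let $\mathcal K$ consist of $0$ and the LY vectors in $\mathcal R$. It is closed and invariant under real scalars. It contains the plane of vectors $u|+\cdots+\rangle+\bar u|-\cdots-\rangle$. It contains no three-dimensional subspace, because $\psi\mapsto\psi_+\in\mathbb C$ is injective on any subspace inside $\mathcal K$.

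For $\psi\in\mathcal R$, write $\langle w|\psi\rangle=F_0+w_1F_1$. PT-reality gives $|F_1|=|F_0|$ when $|w_2|=\dots=|w_L|=1$. If $F_0$ has no zero on the closed polydisk, the maximum principle gives $|F_1|\le|F_0|$ there, so $\psi\in\mathcal K$. This condition on $F_0$ is open (see Proposition 5 of Ref. [11]). Equation (5) thus shows that $e^{-H}$ maps $\mathcal K\setminus\{0\}$ into the interior of $\mathcal K$.

The theorem of Fusco and Oliva [12] concerns a closed set $\mathcal K\subset\mathbb R^n$ that is invariant under real scalars and whose largest subspaces have dimension $k$. If a linear map sends $\mathcal K\setminus\{0\}$ into the interior of $\mathcal K$, then $k$ of its eigenvalues are strictly larger in modulus than all the others. Here $k=2$, so $\mathrm{Re}\,E_1<\mathrm{Re}\,E_2$. The spectral projector of the pair is then analytic near the real axis. So are $\bar E$ and $D$, and both are real on that axis.

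*Step 4: the zero is simple.* The Lee-Yang theorem states that $\mathrm{Tr}\,e^{-\beta H(h)}\neq0$ for nonreal $h$ [2,13]. Wherever the pair lies strictly to the left of the other levels,

$$
e^{\beta\bar E}\,\mathrm{Tr}\,e^{-\beta H}=2\cosh(\beta\sqrt D)+O(e^{-c\beta}). \tag{7}
$$

In this region, *$D$ is never negative at a nonreal $h$.* Otherwise there would be a nonreal $h_1$ with $D(h_1)=-\omega^2$ and $D'(h_1)\ne0$. Put $h=h_1+u/\beta$ and let $\beta\to\infty$ with $\beta\omega\in\pi/2+2\pi\mathbb Z$. Equation (7) converges to a nonzero multiple of $\sinh[(\sqrt D)'(h_1)u]$, and Hurwitz's theorem produces a forbidden zero.

The Perron-Frobenius theorem gives $D(0)>0$. For large $h$, the two aligned configurations have the lowest real parts, so $D\simeq-L^2h^2<0$. A first positive zero therefore exists. If its order were $k\ge2$, then $D$ would be negative on an arc with $\arg(h_{\rm YL}-h)\to\pi/k$, which we have excluded. Finally, $H-\bar E$ cannot vanish on the pair at $h_{\rm YL}$, since $D$ would then have a multiple zero. ∎

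By Eq. (7), $h_{\rm YL}$ is the zero-temperature limit of the first Lee-Yang zero. The static order parameter is

$$
M=\frac{iE_0'}{L}\simeq\frac{i}{2L}\sqrt{\frac{a}{h_{\rm YL}-h}} .
$$

The edge exponent $-1/2$ thus holds for all ferromagnets, with no exceptional values of the couplings.

## III. Hybridized Kibble-Zurek scaling

### A. The scaling function

We drive the field as $h=h_0+Rt$, starting from the ground state $\psi_0(h_0)$ with $0\le h_0<h_{\rm YL}$. The evolution is

$$
\partial_t\Psi=-\zeta H\Psi,\qquad\zeta=e^{i\theta},\qquad0\le\theta\le\pi/2. \tag{8}
$$

Here $\theta=\pi/2$ is the real-time dynamics of Refs. [3,4], $\theta=0$ is imaginary time, and intermediate angles give damped evolution.

We call the levels other than $E_0$ and $E_1$ *upper levels*. For the chain, the Jordan block forces the lowest pair to have zero momentum. The evolution stays in that sector, so only its upper levels need be counted. We require one of two conditions throughout $[h_0,h_{\rm YL}]$:

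- **(C1)** $\mathrm{Re}\,\zeta(E-E_0)>0$ for every upper level $E$.
- **(C2)** $\theta=\pi/2$, and $\phi^\dagger P\phi\ne0$ for every eigenvector $\phi$ of an upper level.

By Theorem 1, (C1) always holds for $\theta=0$ and for sufficiently small $\theta$. Condition (C2) is Krein's stability condition [14]. It holds, for example, if the upper levels remain real and simple.

**Theorem 2.** *Under (C1) or (C2), as $R\to0$,*

$$
M=-\frac{i}{2L}\left(\frac{\zeta a^2}{R}\right)^{1/3}\left[\frac{\mathrm{Ai}(x)}{\mathrm{Ai}'(x)}+O(R^{1/3})\right],\qquad x=\left(\frac{\zeta^2a}{R^2}\right)^{1/3}(h_{\rm YL}-h). \tag{9}
$$

*The error is uniform on compact sets of $x$ that avoid the zeros of $\mathrm{Ai}\,\mathrm{Ai}'$.*

The last restriction matters only for $\theta=0$. In real time, Eq. (9) gives at the edge

$$
M\simeq\frac{\Gamma(1/3)}{2\cdot3^{1/3}\,\Gamma(2/3)}\,\frac{a^{2/3}}{LR^{1/3}}\,e^{2\pi i/3},\qquad\frac{M_I}{M_R}\to-\sqrt3 . \tag{10}
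$$

The proof uses the turning-point method of Langer and Wasow [15]. We give the estimates in a form that can be made uniform in $L$. Primes on quantities other than $\mathrm{Ai}$ denote $d/dh$.

*Step 1: the upper levels.* By Theorem 1 and analytic perturbation theory [16], there is an analytic invertible $W(h)$ with $W^{-1}HW=H_\parallel\oplus H_\perp$, where $H_\parallel$ is a real $2\times2$ matrix. The propagator of $Ry'=-\zeta H_\perp y$ obeys

$$
\|U_\perp(h_2,h_1)\|\le C\exp\Big[-\frac{\cos\theta}{R}\int_{h_1}^{h_2}\mathrm{Re}\,E_0\,dh\Big] \tag{11}
$$

for $h_0\le h_1\le h_2\le h_{\rm YL}+c$. To see this, differentiate $y^\dagger\Theta y$ and apply Gronwall's inequality, with a smooth positive matrix $\Theta(h)$ chosen as follows.

Under (C1), choose a smooth $q(h)\ge\cos\theta\,\mathrm{Re}\,E_0$ such that $G=\zeta H_\perp-q$ has its spectrum in the right half-plane. Take $\Theta=\int_0^\infty e^{-sG^\dagger}e^{-sG}ds$.

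Under (C2), nonreal eigenvalues and Jordan blocks are absent, since either would give an eigenvector with $\phi^\dagger P\phi=0$. The form $\phi^\dagger P\phi$ is definite on each eigenspace, and definiteness persists under small changes of $h$. The spectral projectors $Q_\pm$ of positive and negative sign are therefore smooth. Take for $\Theta$ the restriction of the form $P(Q_+-Q_-)$, in which $H_\perp$ is Hermitian.

*Step 2: normal form.* Define $\xi(h)$ by

$$
\tfrac23(-\xi)^{3/2}=\int_h^{h_{\rm YL}}\sqrt D\,dh .
$$

By Eq. (4), $\xi$ is analytic through the edge, with $\xi'>0$, $\xi\xi'^2=-D$, and $\xi'(h_{\rm YL})=a^{1/3}$.

For $h\le h_{\rm YL}$, the eigenvectors of $H_\parallel$ are multiples of real vectors, so $(1,i)^T$ is not one of them. We take this vector and its image under $(H_\parallel-\bar E)/\xi'$ as a new basis. The first two columns $e_u,e_v$ of $W$ then satisfy

$$
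(H-\bar E)e_v=\xi'e_u,\qquad(H-\bar E)e_u=-\xi\xi'e_v. \tag{12}
$$

Equivalently, $H_\parallel-\bar E=\xi'N$ with $N=\begin{pmatrix}0&1\\-\xi&0\end{pmatrix}$.

Let $F=-W^{-1}W'$, with diagonal blocks $F_\parallel$ and $F_\perp$. A further change of basis by $e^{\omega_0+\omega_1N}$ preserves Eq. (12). It adds $-2\omega_0'$ to $\mathrm{tr}\,F_\parallel$ and $2\xi\omega_1'+\xi'\omega_1$ to $\mathrm{tr}\,NF_\parallel$. We choose it so that both traces vanish. The second equation has the analytic solution $\omega_1=\int_0^1\chi(\xi s^2)ds$, where $\chi(\xi)=-\mathrm{tr}(NF_\parallel)/\xi'$. Then

$$
F_\parallel=\begin{pmatrix}f_1&f_2\\ \xi f_2&-f_1\end{pmatrix}=\left[N,\begin{pmatrix}0&0\\f_1&f_2\end{pmatrix}\right].
$$

Put $\mathsf H=\xi'N\oplus(H_\perp-\bar E)$. There is now an analytic $T$ with $\zeta[\mathsf H,T]=F-0\oplus F_\perp$. Its off-diagonal blocks solve Sylvester equations, which are invertible because the two blocks have disjoint spectra. Substituting $\Psi=e^{-\zeta\int\bar E\,dh/R}\,W(1+RT)\Phi$ gives

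$$
\Phi'=\left[-\zeta\mathsf H/R+0\oplus F_\perp+O(R)\right]\Phi. \tag{13}
$$

The remainder involves only $F$, $T$, and $T'$. In particular, it does not involve $\|H_\perp\|$.

*Step 3: error estimate.* Let $\epsilon=(R/\zeta)^{1/3}$ and $\tilde x=-\xi/\epsilon^2$. Without its remainder, Eq. (13) has the solution

$$
\Phi_A=\big(\mathrm{Ai}(\tilde x),\ \epsilon\,\mathrm{Ai}'(\tilde x)\big)\oplus0 .
$$

A second solution comes from $\mathrm{Ai}(e^{-2\pi i/3}\tilde x)$, and the Wronskian of the two is proportional to $\epsilon$.

Set $\Lambda=\exp[-\frac23\cos\theta\,(-\xi)^{3/2}/R]$ for $\xi<0$, and $\Lambda=1$ otherwise. For $h\le h_{\rm YL}+CR^{2/3}$, the Airy asymptotics bound the two solutions by $C\Lambda$ and $C/\Lambda$. The bounded term $F_\perp$ changes only the constant in Eq. (11). The propagator of Eq. (13) without the remainder is therefore at most $CR^{-1/3}\Lambda(h_2)/\Lambda(h_1)$.

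At $h_0$, $\Phi_A$ is proportional to $(1,-\sqrt{-\xi})+O(R)$, which is the ground state up to $O(R)$. We can thus normalize $\Phi(h_0)=\Phi_A(h_0)+O(R)\Lambda(h_0)$. Duhamel's formula gives

$$
\sup\frac{\|\Phi-\Phi_A\|}{\Lambda}\le CR^{2/3}\Big(1+\sup\frac{\|\Phi\|}{\Lambda}\Big),
$$

so the left side is $O(R^{2/3})$. For bounded $x$ we have $\tilde x=x+O(R^{2/3})$. Up to a scalar factor, therefore,

$$
\Psi=\mathrm{Ai}(x)\,e_u+\epsilon\,\mathrm{Ai}'(x)\,e_v+r,\qquad\|r\|=O(R^{2/3}). \tag{14}
$$

*Step 4: the order parameter.* Let $b=e_u^Te_v$. Equation (12) and $H^T=H$ give $e_u^Te_u=O(\xi)$. The bilinear form is nondegenerate on a spectral subspace of a symmetric matrix, so $b\ne0$ at the edge. Differentiating the second relation in Eq. (12) and multiplying by $e_u^T$ gives $e_u^TZe_u=-ia^{2/3}b+O(\xi)$. Hence

$$
\Psi^T\Psi=2\epsilon b\,\mathrm{Ai}\,\mathrm{Ai}'+O(R^{2/3}),\qquad\Psi^TZ\Psi=-ia^{2/3}b\,\mathrm{Ai}^2+O(R^{1/3}). \tag{15}
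$$

Their ratio gives Eq. (9). ∎

In real time $\Lambda=1$ and $\|\Phi_A(h_0)\|\asymp R^{1/6}$. A normalized initial state therefore reaches the edge with

$$
\|\Psi\|\asymp R^{-1/6}. \tag{16}
$$

### B. Uniformity in the system size

Theorem 2 concerns a fixed system, whereas the HKZS compares different sizes. We now control its constants by zero-field quantities.

Let $|0\rangle$ and $|1\rangle$ be the two lowest eigenvectors of $H(0)$, chosen real with $Z_{10}=\langle1|Z|0\rangle\ge0$. At $h=0$ define

$$
\Delta=E_1-E_0,\qquad\gamma=\frac{E_2-E_0}{\Delta},\qquad S=\frac{\langle0|Z^2|0\rangle}{Z_{10}^2},\qquad\rho=\frac{RZ_{10}}{\Delta^2}.
$$

**Theorem 3.** *Every ferromagnet with $\gamma\ge6.6$ and $S\le3/2$ satisfies*

$$
0.4<\frac{h_{\rm YL}Z_{10}}{\Delta}<0.9,\qquad c\le\frac{a}{\Delta Z_{10}}\le C. \tag{17}
$$

*For $0\le\theta\le\pi/4$, $0\le h_0\le h_{\rm YL}/2$, and $\rho\le c$, the error term in Eq. (9) is at most $C\rho^{1/3}$. The constants depend only on the compact set of $x$.*

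We rescale to $K=[H(0)-E_0(0)]/\Delta$, $V=Z/Z_{10}$, and $\eta=hZ_{10}/\Delta$. The Hamiltonian becomes $\hat H=K-i\eta V$, and the rate becomes $\rho$.

*Step 1: bounds on $V$.* The norm of $V$ may grow with $L$, so we use two correlation inequalities. Both pass to the quantum model through the Trotter formula.

The Griffiths-Hurst-Sherman inequality makes the magnetization concave in a positive real field [17]. Hence $K-sV\ge-\kappa s^2$ for all real $s$, where

$$
\kappa=\sum_{n\ge1}\frac{|V_{n0}|^2}{K_n}\le1+\frac{S-1}{\gamma}<1.08 .
$$

Optimizing over $s$ gives, in any normalized state,

$$
|\langle V\rangle|\le2\sqrt{\kappa\langle K\rangle}. \tag{18}
$$

The Lebowitz inequality [18] bounds a zero-field four-point function by the sum of its three pairings. Apply it to $\langle V(-\tau)V(0)^2V(\tau)\rangle$ in imaginary time, multiply by $e^{2\tau}$, and let $\tau\to\infty$. The result is

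$$
\langle1|V^2|1\rangle\le S+2. \tag{19}
$$

Let $B$ be the block of $V$ that maps the span of $|0\rangle,|1\rangle$ to its orthogonal complement. Its two columns have opposite parity, and their squared norms are $S-1$ and at most $S+1$. Thus $\|B\|\le\sqrt{5/2}$.

*Step 2: block diagonalization.* Let $A_1$ and $A_2$ be the diagonal blocks of $\hat H$ in this decomposition. For $0\le\eta\le0.9$ we solve

$$
A_2Y-YA_1=i\eta(B-YB^TY). \tag{20}
$$

The Hermitian part of $A_1$ is at most $1$, and that of $A_2$ is at least $6.6$. The left side therefore has the inverse $\int_0^\infty e^{-sA_2}(\cdot)\,e^{sA_1}ds$, of norm at most $1/5.6$. Equation (20) is then a contraction on $\|Y\|\le0.3$, and its solution obeys $\|Y\|\le0.308\eta$. With $W=\begin{pmatrix}1&-Y^T\\Y&1\end{pmatrix}$ we find

$$
H_\parallel=A_1-i\eta B^TY,\qquad H_\perp=A_2+i\eta BY^T .
$$

Both corrections have norm at most $0.49\eta^2<0.4$.

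By Eq. (18), a small imaginary part of $\eta$ changes the bounds on the Hermitian parts by $O(|\mathrm{Im}\,\eta|)$. Thus $W^{\pm1}$, $H_\parallel$, and the inverses of the Sylvester maps are bounded and analytic in a fixed complex neighborhood of $[0,0.9]$. Cauchy's estimate bounds their derivatives.

*Step 3: the edge.* In the PT-real basis $|0\rangle,i|1\rangle$,

$$
H_\parallel=\begin{pmatrix}0&\eta\\-\eta&1\end{pmatrix}+\Sigma,\qquad\|\Sigma\|\le0.49\eta^2,
$$

with $\Sigma$ real. For a real $2\times2$ matrix, $D=p^2-q^2$, where $p$ and $q$ are the norms of its traceless symmetric and antisymmetric parts. Moreover, $p+q$ is at most the norm of the matrix. Applying this to $\Sigma$ shows that $p-q$ for $H_\parallel$ differs from $1/2-\eta$ by at most $0.49\eta^2$. Thus $D>0$ on $[0,0.4]$ and $D(0.9)\le-c$, which proves the first part of Eq. (17).

By Montel's theorem, the functions $H_\parallel(\eta)$ of all admissible ferromagnets form a precompact family. Every limit has $D(0)=1/4$ and $D(0.9)<0$. By Hurwitz's theorem, its $D$ is never negative at a nonreal $\eta$. Its first zero is therefore simple, as in Step 4 of Theorem 1. Compactness now gives the second part of Eq. (17). It also bounds $\xi$, $1/\xi'$, $1/b$, and the changes of basis in Sec. III A uniformly.

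*Step 4: the dynamics.* We have $\mathrm{Re}\,E_0\le\bar E\le0.9$. For a unit vector in the upper block, let $k=\langle K\rangle\ge6.6$. For $\theta\le\pi/4$, Eq. (18) gives

$$
\mathrm{Re}\,\zeta\langle H_\perp-\bar E\rangle\ge\frac{k-0.9-1.8\sqrt{1.08\,k}}{\sqrt2}-0.4>0 .
$$

Equation (11) thus holds with $C=1$, and Eq. (14) holds uniformly with $R$ replaced by $\rho$.

It remains to control the numerator in Eq. (15) without using $\|V\|$. Equation (18) implies

$$
|\phi^TV\psi|\le C\|\phi\|_K\|\psi\|_K,\qquad\|\psi\|_K^2\equiv\psi^\dagger(K+1)\psi\le\|\psi\|\big(\|\psi\|+\|\hat H\psi\|\big).
$$

Equation (12) bounds $\|\hat He_u\|$ and $\|\hat He_v\|$. To bound $\|\hat H\Psi\|$, start one time unit earlier and continue the solution along complex rays of length $2$ and angle $|\vartheta|\le\pi/8$. On these rays, Eq. (18) gives $\mathrm{Re}\,e^{i\vartheta}\zeta\langle\hat H\rangle\ge-C$, so $\Psi$ stays bounded. Cauchy's estimate then bounds $\|\partial_t\Psi\|=\|\hat H\Psi\|$.

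Consequently $\|\hat Hr\|\le C$ and $\|r\|_K=O(\rho^{1/3})$. Equation (15) follows with uniform constants. ∎

## IV. Results for the Ising chain

We use the free-fermion solution at $h=0$ [19]. The modes have momenta $\pi j/L$, with $0\le j<2L$, and energies $2\varepsilon_j$, where

$$
\varepsilon_j=\sqrt{g^2+4\lambda\sin^2(\pi j/2L)} .
$$

Even states ($P=1$) are built from odd $j$, and odd states from even $j$. The lowest gap is

$$
\Delta=g+\sum_{j=1}^{2L-1}(-1)^{j+1}\varepsilon_j. \tag{21}
$$

### A. The overlapping critical region

We verify the hypotheses of Theorem 3 for $|\mu|\le1/4$ and large $L$, where $\mu=gL$.

First, we bound the gaps. Write $\varepsilon_j=2\sqrt\lambda\sin(\pi j/2L)+d_j$. The sines contribute $2\sqrt\lambda\tan(\pi/4L)$ to Eq. (21). The $d_j$ are nonnegative, symmetric about $j=L$, and decreasing up to it, so their alternating sum lies in $[0,2d_1]$. Hence

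$$
\frac\pi2+\mu-o(1)\le L\Delta\le\frac\pi2+\mu+\frac{\mu^2}{\pi}+o(1).
$$

The next excitation energy is $\min(4\varepsilon_1,\ \Delta-2g+2\varepsilon_2)\ge[4\pi-o(1)]/L$. Thus $\Delta\asymp1/L$ and $\gamma>6.7$.

Second, we evaluate $S$ at $g=0$. The correlation of $\sigma^z$ at distance $r$ is a Cauchy determinant,

$$
C_L(r)=\det_{1\le j,l\le r}\frac1{L\sin[\pi(j-l+\frac12)/L]}=L^{-r}\prod_{n=1}^{2r-1}\Big(\sin\frac{\pi n}{2L}\Big)^{(-1)^n(2r-n)}. \tag{22}
$$

It is known that $C_\infty(r)\simeq A_0r^{-1/4}$ with $A_0>0$ [19]. Let $\ell(u)=\ln(\sin u/u)$. Then $\ln(C_L/C_\infty)$ is a weighted sum of second differences of $\ell$. Uniformly for $r\le L/2$, it equals

$$
-\frac14\int_0^{\pi r/L}\Big(\frac{\pi r}L-u\Big)\ell''(u)\,du+o(1)=-\frac14\ell\Big(\frac{\pi r}L\Big)+o(1).
$$

Thus $C_L(r)\simeq A_0[(L/\pi)\sin(\pi r/L)]^{-1/4}$ for large $r\le L/2$.

For $\lambda<1$, the finite-size form factor formula [20] gives

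$$
\frac{Z_{10}^2}{L^2}=(1-\lambda^2)^{1/4}\prod_{j,l=0}^{2L-1}(\varepsilon_j+\varepsilon_l)^{-(-1)^{j+l}/4}.
$$

As $\lambda\to1$, the factor with $j=l=0$ cancels the prefactor. In the other factors, $\varepsilon_j+\varepsilon_l\to4s_{j+l}\,s_{2L-|j-l|}$ with $s_n=\sin(\pi n/4L)$. Collecting powers gives

$$
\frac{Z_{10}^2}{L^2}=\sqrt2\prod_{n=1}^{2L-1}s_n^{(-1)^{n+1}n}=\sqrt2\,C_{2L}(L)\simeq A_0\Big(\frac{2\pi}L\Big)^{1/4}, \tag{23}
$$

where we used $\prod_{n=1}^{2L-1}s_n^{(-1)^n}=\sqrt{2L}$. Therefore

$$
S\to\int_0^1(2\sin\pi u)^{-1/4}du=\frac{\Gamma(3/4)}{\Gamma(7/8)^2}<1.033 .
$$

Third, we extend this to $\mu\ne0$. The Bogoliubov angle of the pair $(k,-k)$ changes with $\lambda$ at the rate $\sin k/2\varepsilon^2\le1/2\lambda k$. Summing the squares gives

$$
\|\partial_\mu|0\rangle\|^2\le\frac1{32\lambda^2},\qquad\|\partial_\mu|1\rangle\|^2\le\frac1{96\lambda^2}.
$$

The Lebowitz bound $\langle Z^4\rangle\le3\langle Z^2\rangle^2$, Eq. (19), and the Schwarz inequality then yield

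$$
|\partial_\mu\ln\langle0|Z^2|0\rangle|\le\frac1{2\lambda},\qquad|\partial_\mu\ln Z_{10}|\le\frac1\lambda\left[\sqrt{\frac{S-1}{96}}+\sqrt{\frac{S+1}{32}}\right].
$$

As long as $S\le3/2$, it follows that $|\partial_\mu\ln S|\le1.21$ for large $L$. By continuity, $S\le1.033\,e^{1.21/4}<1.4$ throughout $|\mu|\le1/4$. Also $Z_{10}\asymp L^{7/8}$ there.

Theorem 3 now applies, with $a\asymp L^{-1/8}$ and $\rho\asymp RL^{23/8}$.

**Corollary (HKZS).** *For the chain with $|gL|\le1/4$ and $L$ large, $h_{\rm YL}\asymp L^{-15/8}$. Let $0\le\theta\le\pi/4$, $0\le h_0\le h_{\rm YL}/2$, and $RL^{23/8}\le c$. Then, uniformly in $L$ and $g$,*

$$
M=-\frac i2\,\zeta^{1/3}\alpha^2L^{-13/12}R^{-1/3}\left[\frac{\mathrm{Ai}(x)}{\mathrm{Ai}'(x)}+O\big((RL^{23/8})^{1/3}\big)\right], \tag{24}
$$

$$
x=\zeta^{2/3}\alpha\,(h_{\rm YL}-h)L^{-1/24}R^{-2/3},
$$

*for $x$ as in Theorem 2. The equilibrium amplitude $\alpha=(aL^{1/8})^{1/3}$ lies between two positive constants.*

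This is Eq. (1) with its scaling function and an error bound. The window contains the values $gL=0.01$ and $0.06$ studied in Ref. [4].

### B. Real-time dynamics

Condition (C2) holds for every $L$ when $\lambda$ is small enough, depending on $L$. To see this, write the energy difference of an even and an odd state as $\sum_{j=0}^Ln_j\varepsilon_j$, with $n_0=\pm1$. The coefficient of $\lambda^n$ in $\varepsilon_j$ is a polynomial of degree exactly $n$ in $\cos(\pi j/L)$. A difference of order $\lambda^L$ therefore imposes $L$ independent linear conditions on the $L+1$ numbers $n_j$.

The only solutions are $\pm(1,-2,2,\dots,(-1)^L)$. They describe two states with all modes empty, which is the lowest pair, or two states with all modes filled, whose momenta differ by $\pi$. All other even and odd levels at zero momentum are thus at least $c\lambda^{L-1}$ apart.

As $\lambda\to0$ we have $\gamma\to\infty$ and $S\to1$, so Eq. (17) gives $h_{\rm YL}=O(\lambda^L)$. The eigenvalues stay within $Lh$ of the zero-field spectrum. The upper levels of even and odd origin therefore never meet. The form $\phi^\dagger P\phi$ stays nondegenerate, and hence definite, on each group. This proves (C2).

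Nearer the FPPT, real-time scaling can fail. The following theorem applies to any ferromagnet.

**Theorem 4.** *Let $\theta=\pi/2$. Suppose that at some $h_*\in(0,h_{\rm YL})$ there is a simple nonreal upper level $E$ whose eigenvector satisfies $\phi^TZ\psi_0\ne0$.*

*(a) For each $n\ge1$ there are starting fields $h_0(R)\to h_*$ such that $\|\Psi\|\ge R^{-n}$ at the edge for all small $R$. Thus no power law can replace Eq. (16).*

*(b) Suppose also that the upper levels at $h_{\rm YL}$ are simple. For these ramps, $R^{1/3}M$ cannot converge uniformly on $0\le h-h_{\rm YL}\le R$ to a nonreal constant. In particular, Eq. (9) fails.*

For (a), we may take $\mathrm{Im}\,E>0$ by PT symmetry. Choose $\psi_0(h)$ PT-real with $\psi_0^T\psi_0=\psi_0^\dagger P\psi_0=1$, and set $\phi^T\phi=1$. For the ramp starting at $h_*$, let $G(t)=\psi_0(h_*+Rt)^T\Psi(t)$. It obeys

$$
\dot G=-iE_0G+R\,\psi_0'^T\Psi .
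$$

Expand $G$ in $R$ by the Dyson series. Each term is a sum of polynomials in $t$ times exponentials $e^{-iE_j(h_*)t}$. The remainder at order $k$ is $O[R^k(1+t)^{2k}e^{Ct}]$, with $C$ independent of $k$.

At first order, $\Psi$ contains the term $R\,(\phi^T\psi_0')\,e^{-iEt}\phi/[i(E-E_0)]$, where $\phi^T\psi_0'=i\phi^TZ\psi_0/(E-E_0)$. The exponential $e^{-iEt}$ therefore first enters $G$ with the nonzero coefficient

$$
-R^2\,\frac{(\phi^TZ\psi_0)^2}{(E-E_0)^4}.
$$

For fixed $k$, the truncated series lies in a fixed finite-dimensional, translation-invariant space of functions. On this space, the projection onto one frequency is bounded in the supremum norm of a unit interval, whatever the position of the interval. Take $t=\tau\ln(1/R)$ and $k>C\tau+2$. There is then a time $t_1\in[t,t+1]$ with

$$
|G(t_1)|\ge cR^{2-\tau\,\mathrm{Im}\,E}.
$$

Let $\Psi_1$ be the ramp that starts in the ground state at $h_*+Rt_1$. Since $PH=H^\dagger P$, the product $\Psi_1^\dagger P\Psi$ is conserved, and it equals $G(t_1)$. At the edge, $\|\Psi_1\|\|\Psi\|\ge|G(t_1)|$. For large $\tau$, one of the two ramps satisfies (a).

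For (b), normalize this state to $\|\Psi\|=1$ at the edge, so that $|\Psi^\dagger P\Psi|\le R^{2n}$. Expand it as $\Psi=ue_u+ve_v+\sum_jc_j\phi_j$. Here $e_u,e_v$ are PT-real vectors obeying Eq. (12) at the edge, and $\phi_j^T\phi_j=1$. During the next unit of time,

$$
e^{2i\bar Et}\Psi^T\Psi=2buv+v^2\big(e_v^Te_v-2ia^{1/3}bt\big)+\sum_jc_j^2e^{-2i(E_j-\bar E)t}+O(R). \tag{25}
$$

Suppose that $R^{1/3}M\to M_0$ with $\mathrm{Im}\,M_0\ne0$. Then Eq. (25) is $O(R^{1/3})$. Linear independence of $1$, $t$, and the exponentials gives $v^2,c_j^2=O(R^{1/3})$. It follows that $|u|\asymp1$, and then that $v=O(R^{1/3})$.

The numerator now satisfies $e^{2i\bar Et}\Psi^TZ\Psi=-ia^{2/3}bu^2+o(1)$. Using linear independence again, we obtain

$$
c_j^2=o(R^{1/3}),\qquad\frac vu=-\frac{ia^{2/3}R^{1/3}}{2LM_0}+o(R^{1/3}).
$$

Hence $\Psi^\dagger P\Psi=2b|u|^2\,\mathrm{Re}(v/u)+o(R^{1/3})$ has modulus $\asymp R^{1/3}$. This contradicts the bound $R^{2n}$. ∎

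*For every chain with $L\ge4$, the first hypothesis of Theorem 4 holds on a nonempty open subset of $0<gL<2\pi$.*

To show this, consider the even state $|e\rangle$ with modes $j=\pm3$ and the odd state $|o\rangle$ with modes $j=0,\pm2$. Their excitation energies are $4\varepsilon_3$ and $\Delta+4\varepsilon_2$. For $g>0$, each is nondegenerate among zero-momentum states of its parity. At $g=0$,

$$
4(\varepsilon_3-\varepsilon_2)=16\cos\frac{5\pi}{4L}\,\sin\frac\pi{4L}>2\tan\frac\pi{4L}=\Delta .
$$

For $g>0$, the nonconstant Fourier coefficients of $\varepsilon(k)$ are negative, so Eq. (21) gives $\Delta>2g$. Also $|d\varepsilon/dk|\le1$, so $4(\varepsilon_3-\varepsilon_2)\le4\pi/L$. The two levels therefore cross at some $0<g_*<2\pi/L$.

The form factors of Ref. [20] are products of nonzero factors, so $\langle e|Z|o\rangle$ and $\langle o|Z|0\rangle$ do not vanish. At $g_*$, a small field splits the degenerate level by $\pm ih\langle e|Z|o\rangle+O(h^2)$. The eigenvectors are $(|e\rangle\mp|o\rangle)/\sqrt2+O(h)$, and both couple to the ground state. These properties persist for nearby $g$, which proves the statement.

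For $L=4$ we can also verify the additional hypothesis of part (b). As $\lambda\to0$, the four upper levels behave as $\pm2\sqrt2\lambda$, $\lambda^2$, and $4$, while $h_{\rm YL}=O(\lambda^4)$. They are therefore simple at the edge for small $\lambda$. By Theorem 1, $h_{\rm YL}$ is analytic for all $\lambda>0$, so their discriminant has only isolated zeros. Equation (9) thus fails on an open set of $g>0$.

## V. Discussion

### A. Comparison with the simulations

The fits of Ref. [4] give $-1.885$ for the size exponent of $h_{\rm YL}$, $-0.324$ for the rate exponent, and $-1.069$ for the hybrid exponent. They agree with the values $-15/8$, $-1/3$, and $-13/12$ predicted there and derived here. Equations (9) and (10) allow a sharper test with no fitted parameter, because $a$ is fixed by the static gap.

Theorem 4 concerns $R\to0$ at fixed $L$, so it does not conflict with a collapse over a finite range of rates. Heuristically, a weakly seeded unstable level needs a long time to take over. We have not decided whether (C2) holds for the particular parameters simulated in Ref. [4].

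### B. Scope and generalizations

Theorems 1 and 2 hold on any connected graph, including finite two-dimensional lattices. Theorem 3 also makes no reference to dimension, but we have checked its hypotheses near a critical point only for the chain.

Three questions remain open:

- We have no real-time error bound uniform in $L$. Theorem 4 shows that one would need information about the upper levels.
- The uniform result does not reach large $gL$, where the $(1+1)$D YLES enters as a third critical region.
- We have bounded $\alpha$ on both sides but have not proved that it converges as $L\to\infty$ at fixed $gL$. This is an equilibrium finite-size scaling question.

## VI. Summary

We have proved that the Yang-Lee edge of every finite connected quantum Ising ferromagnet is an isolated square-root collision of two levels. When the upper levels are stable, the driven order parameter follows a ratio of Airy functions, fixed by one static amplitude. Correlation inequalities make this law uniform in the system size for imaginary-time and damped evolution, which establishes the HKZS in the overlapping region of the Ising chain. In real time the same law holds under Krein's stability condition, while level crossings near the FPPT can destroy it.
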